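\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathbf{1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Particle tracks in the semi-classical regime:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Benoist, Fraas and Fr\"ohlich says that, in the classical limit, the outcomes of repeated
indirect measurements on a quantum particle converge in law to independent noisy observations of a
classical trajectory. A short proof of this theorem is given: the probability densities of the outcomes
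converge pointwise, and Scheff\'e's argument does the rest. The proof needs fewer hypotheses than the
original one, and it yields convergence in total variation for any finite number of measurements. We also
give a short proof of the companion theorem on the reconstruction of initial data from a track. It rests
on the Cayley--Hamilton theorem and provides an explicit estimator, which converges almost surely and
has a mean square error of order $1/n$ after $n$ measurements.
\end{abstract}

\section{The problem, earlier work, ideas of the proofs}\label{sec:intro}

This paper is concerned with the following question: \textit{How much analysis is needed to prove that a
quantum particle, when observed again and again, leaves a track close to a classical orbit?}

The study of such tracks goes back to \textit{Mott} \cite{Mott}; see \cite{FT} for its history. An exactly
solvable model, with Gaussian position measurements and a quadratic Hamiltonian, was analyzed in
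\cite{BBFF}. General instruments and general dynamics were then treated by \textit{Benoist, Fraas} and
\textit{Fr\"ohlich} \cite{BFF}, in the limit where an effective Planck constant, $\eps$, tends to $0$.
Their main result, \cite[Theorem 3.1]{BFF}, identifies the limiting law of the measurement record. Their
second result, \cite[Theorems 3.6 and 5.1]{BFF}, recovers the initial position and momentum from this
record when the classical dynamics is linear. We prove both results in full. The proofs in \cite{BFF} are
the only earlier ones we know of, and no result of that paper is used here.

\subsection{The classical limit of a measurement record}

In \cite[Sect.~4]{BFF}, each outcome is first integrated against a compactly supported test function. The
resulting completely positive maps are bounded by means of the Russo--Dye theorem, and their classical
limits are found by dominated convergence for operator-valued integrals. An induction over compositions of
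these maps follows, and a final approximation removes the restriction to compact supports. The method
requires the integrated symbols to lie in the symbol class, and it requires an integrable bound on the
norms of the amplitudes describing the instrument.

We keep the outcomes \textit{fixed}. The probability density of a record is then the expectation of a
finite product of operators, and its limit is found by multiplying their symbols. This computation already
appears among the heuristic considerations of \cite[Sect.~1.2]{BBFF} and \cite[Sect.~1.2]{BFF}. Our point
is that no further operator estimate is needed. As \textit{Scheff\'e} \cite{Scheffe} observed, probability
densities that converge pointwise to a probability density converge in $L^1$. Conservation of probability
thus replaces all control of the error terms as functions of the outcomes.

\subsection{Recovering the initial data}

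In \cite[Sect.~5]{BFF}, the variance of a least-squares estimator is bounded by the inverse of a Gram
matrix. That matrix is shown to diverge by an indirect argument based on the Jordan decomposition.

We start instead from the identity $x_0=2x_k-x_{2k}$, which holds for the positions of a free particle at
times $0$, $k\tau$ and $2k\tau$. Every $k$ furnishes an unbiased estimate of $x_0$, and one averages over
$k$. For general linear dynamics, the Cayley--Hamilton theorem supplies an identity of the same kind.

Annihilating polynomials with bounded coefficients are familiar from \textit{Tur\'an's} power sum method
\cite{Turan}, and polynomial filters are applied to subsampled outputs of linear systems in \cite{SBR}.
One-sided filters of small $\ell^2$-norm that reproduce the solutions of a linear recurrence are
constructed in \cite{OHJN,Ost}, with a much better dependence on the dimension than ours. Almost sure
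convergence in linear regression is studied in general in \cite{LRW}. We use none of these results; what we
offer is a brief and explicit argument for the problem at hand.

\medskip
The hypotheses are listed in Sect.~\ref{sec:setting} and the theorems in Sect.~\ref{sec:results}. The
proofs occupy Sects.~\ref{sec:limit} and~\ref{sec:estim}. Sect.~\ref{sec:examples} contains two examples.

\section{Quantization, dynamics, repeated measurements}\label{sec:setting}

Let $\mathcal H=L^2(\rr^d)$, and let $\Gamma=\rr^d_x\oplus\rr^d_p$ be the phase space, with points
$\xi=(x,p)$. The parameter $\eps$ ranges over an interval $(0,\eps_0]$. We write
$\widehat a=\Op_\eps(a)$ for the Weyl quantization of a function $a$ on $\Gamma$. The unitary propagator
over the time $\tau$ separating two measurements is denoted by $U\equiv U_\eps$, and the corresponding
symplectomorphism of $\Gamma$ by $\phi$. Only the following properties of these objects will matter.

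\medskip\noindent
\textbf{Assumption (S).} \textit{There is a $^*$-algebra, $S$, of bounded measurable functions on $\Gamma$
that is mapped linearly by each $\Op_\eps$ to bounded operators on $\mathcal H$. For all $a,b\in S$,}
\[
\widehat a^{\,*}=\Op_\eps(\bar a),\qquad \sup_\eps\|\widehat a\|<\infty,\qquad
\lim_{\eps\searrow0}\|\widehat a\,\widehat b-\Op_\eps(ab)\|=0 .
\]

\noindent
\textbf{Assumption (SC).} \textit{For all $a\in S$, one has $a\circ\phi\in S$ and}
\[
\lim_{\eps\searrow0}\|U^*\,\widehat a\,U-\Op_\eps(a\circ\phi)\|=0 .
\]

\noindent
\textbf{Assumption (I).} \textit{The initial states are density matrices $\rho_\eps$, and there is a
probability measure $\mu_0$ on $\Gamma$ such that, for all $a\in S$,}
\[
\lim_{\eps\searrow0}\tr(\rho_\eps\,\widehat a)=\int_\Gamma a\,\dd\mu_0 .
\]

\subsection{The instrument and the law of its record}

Outcomes lie in a locally compact metric space $E$ that carries a $\sigma$-finite Borel measure $\nu$. The
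instrument is specified by \textit{amplitudes} $f_{q,\alpha}(\xi)\in\mathbb C$, jointly measurable in
$(q,\xi)\in E\times\Gamma$. The index $\alpha$ runs through a finite or countable set $\mathcal A$.

\medskip\noindent
\textbf{Assumption (A).} \textit{For $\nu$-almost every $q$, all the functions $f_{q,\alpha}$ belong to
$S$. For all $\eps$ and all $\xi\in\Gamma$,}
\begin{equation}\label{eq:norm}
\int_E\sum_\alpha \widehat f_{q,\alpha}^{\,*}\,\widehat f_{q,\alpha}\,\dd\nu(q)=\id,
\qquad
\int_E\sum_\alpha|f_{q,\alpha}(\xi)|^2\,\dd\nu(q)=1 .
\end{equation}

\noindent
It is understood that $q\mapsto\widehat f_{q,\alpha}$ is weakly measurable and that the first integral is a
weak one. A measurement with outcome $q$, followed by one step of the evolution, acts on states by
\[
\Phi_q^*(\rho):=\sum_\alpha U\widehat f_{q,\alpha}\,\rho\,\widehat f_{q,\alpha}^{\,*}U^* .
\]
The first $n+1$ outcomes, $Q_0,\dots,Q_n$, have the law
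\begin{equation}\label{eq:quantum}
\dd\mathbb P^{(n)}_\eps:=
\tr\big[\Phi^*_{q_n}\circ\dots\circ\Phi^*_{q_0}(\rho_\eps)\big]\,\dd\nu(q_0)\cdots\dd\nu(q_n).
\end{equation}
The first identity in \eqref{eq:norm} gives $\int\tr\Phi_q^*(\rho)\,\dd\nu(q)=\tr\rho$ for positive
trace-class $\rho$. Hence the $\mathbb P^{(n)}_\eps$ form a consistent family of probability measures. They
are the marginals of a measure $\mathbb P_\eps$ on $\mathfrak Q:=E^{\nn_0}$.

On the classical side, we put $\xi_j=(x_j,p_j):=\phi^j(\xi_0)$ and define
\begin{equation}\label{eq:classical}
P_{\xi_0}:=\bigotimes_{j=0}^\infty\Big(\sum_\alpha|f_{q_j,\alpha}(\xi_j)|^2\,\dd\nu(q_j)\Big),
\qquad P:=\int_\Gamma P_{\xi_0}\,\dd\mu_0(\xi_0).
\end{equation}
These are probability measures on $\mathfrak Q$, by the second identity in \eqref{eq:norm}. Under $P$, one
draws $\xi_0$ from $\mu_0$ and then observes the points $\xi_0,\xi_1,\dots$ independently of one another.
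The marginal of $P$ on $E^{n+1}$ is denoted by $P^{(n)}$.

\begin{remark}
All four assumptions are among the hypotheses of \cite[Theorem 3.1]{BFF}. Assumption (S) holds for Weyl
quantization on any space as in Definition 2.1 of that paper, (SC) and (I) are unchanged, and (A) consists
of the first half of their property (P1) and the two identities in (P3). We do not require the second half
of (P1), the integrability condition (P2), or the finiteness of $\mathcal A$.
\end{remark}

\section{Statement of results}\label{sec:results}

Our first theorem contains \cite[Theorem 3.1]{BFF}.

\begin{theorem}\label{thm:main}
Under Assumptions (S), (SC), (I) and (A), one has, for every $n\in\nn_0$,
\begin{equation}\label{eq:TV}
\lim_{\eps\searrow0}\ \sup_B\,\big|\mathbb P^{(n)}_\eps(B)-P^{(n)}(B)\big|=0,
\end{equation}
where $B$ ranges over the measurable subsets of $E^{n+1}$. In particular, the process $(Q_n)_{n\in\nn_0}$
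with law $\mathbb P_\eps$ converges in law to the process with law $P$, as $\eps\searrow0$.
\end{theorem}

An instrument is called \textit{translation-invariant} if $\alpha$ takes only one value and
$f_q(x,p)=g(\mathfrak x(q)-x)$, for some function $g$ and a measurable map $\mathfrak x:E\to\rr^d$ that
sends $\nu$ to Lebesgue measure. The observed positions are then $Y_n:=\mathfrak x(Q_n)$. The next
statement contains \cite[Corollary 3.5]{BFF}.

\begin{corollary}\label{cor:TI}
If, in addition, the instrument is translation-invariant, then $(Y_n)_{n\in\nn_0}$ converges in law to
$(x_n+\kappa_n)_{n\in\nn_0}$. Here $\xi_0$ has law $\mu_0$, and the $\kappa_n$ are i.i.d.\ with density
$|g|^2$ and independent of $\xi_0$. The finite-dimensional distributions converge in total variation.
\end{corollary}

We turn to the reconstruction of $\xi_0$ from the limiting process. Euclidean norms are denoted by
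$|\cdot|$.

\medskip\noindent
\textbf{Assumption (QF).} \textit{The map $\phi$ is given by a symplectic matrix
$J=\left(\begin{smallmatrix}J_{xx}&J_{xp}\\ J_{px}&J_{pp}\end{smallmatrix}\right)$. The density $|g|^2$ has
mean zero and a finite second moment, $\sigma^2:=\int|\kappa|^2\,|g(\kappa)|^2\,\dd\kappa$.}

\medskip\noindent
We set $D:=2d$ and introduce the matrix
\[
M:=\begin{pmatrix}\id_d&0\\ J_{xx}&J_{xp}\end{pmatrix},\qquad\text{so that}\qquad
M\xi_0=\begin{pmatrix}x_0\\x_1\end{pmatrix}.
\]
It is invertible whenever $J_{xp}$ is.

\begin{theorem}\label{thm:estim}
Consider a translation-invariant instrument, and assume (QF). Suppose that all eigenvalues of $J$ have
modulus one and that $J_{xp}$ is invertible. For $n>D$, let $m:=\lfloor(n-1)/D\rfloor$.
\begin{enumerate}
\item[(i)] There are linear functions $\tilde\xi_n$ of $Y_0,\dots,Y_n$ such that, for every
$\xi_0\in\Gamma$,
\begin{equation}\label{eq:rate}
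\mathbb E_{P_{\xi_0}}\,|\tilde\xi_n-\xi_0|^2\le\frac{2D\,4^D\,\|M^{-1}\|^2\,\sigma^2}{m}.
\end{equation}
Moreover, $\tilde\xi_n\to\xi_0$, $P_{\xi_0}$-almost surely, as $n\to\infty$.
\item[(ii)] The least-squares estimator of $\xi_0$ based on $Y_0,\dots,Y_n$ is unique and also satisfies
\eqref{eq:rate}.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 3.6]{BFF}. The bound does not depend on $\xi_0$ and can be integrated
against $\mu_0$, so part (ii) contains \cite[Theorem 5.1]{BFF}.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:TI}}\label{sec:limit}

\textit{Step 1: Symbols.} For an $\eps$-dependent bounded operator $X$ and a function $a\in S$, we write
$X\simeq a$ if $X=\widehat a+o(1)$ in operator norm, as $\eps\searrow0$. If $X\simeq a$ and $Z\simeq b$,
then
\begin{equation}\label{eq:rules}
X^*\simeq\bar a,\qquad XZ\simeq ab,\qquad U^*XU\simeq a\circ\phi .
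\end{equation}
Indeed, $\widehat a$, $\widehat b$ and $U$ are bounded uniformly in $\eps$. The three operators therefore
differ by $o(1)$ from $\widehat a^{\,*}$, $\widehat a\,\widehat b$ and $U^*\widehat a\,U$, respectively, and
(S) and (SC) apply.

\medskip\noindent
\textit{Step 2: The densities converge pointwise.} Fix $n$. We treat the indices $\alpha$ as part of the
record and consider points $\eta=(q_j,\alpha_j)_{j=0}^n$ of $(E\times\mathcal A)^{n+1}$. Let $\dd\eta$ be
the product of the measure $\nu$ in each $q_j$ and counting measure in each $\alpha_j$. For almost every
$\eta$, all the functions $f_j:=f_{q_j,\alpha_j}$ lie in $S$. For such $\eta$, put
\[
K:=\big(U^{-n}\widehat f_n\,U^{n}\big)\cdots\big(U^{-1}\widehat f_1\,U\big)\,\widehat f_0 .
\]
The rules \eqref{eq:rules} give $U^{-j}\widehat f_j\,U^j\simeq f_j\circ\phi^j$, and then
$K^*K\simeq\prod_{j=0}^n|f_j\circ\phi^j|^2$. Since $|\tr(\rho_\eps X)|\le\|X\|$ for every bounded $X$,
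Assumption (I) implies that
\begin{equation}\label{eq:pointwise}
w_\eps(\eta):=\tr(\rho_\eps K^*K)\ \underset{\eps\searrow0}{\longrightarrow}\
w(\eta):=\int_\Gamma\prod_{j=0}^n|f_j\circ\phi^j|^2\,\dd\mu_0 .
\end{equation}
Now $(U\widehat f_n)\cdots(U\widehat f_0)=U^{n+1}K$, with $U$ unitary. Writing out the sums over $\alpha$
in \eqref{eq:quantum} and \eqref{eq:classical}, all of whose terms are non-negative, we find that
\begin{equation}\label{eq:densities}
\mathbb P^{(n)}_\eps(B)=\int_{B\times\mathcal A^{n+1}}w_\eps\,\dd\eta,\qquad
P^{(n)}(B)=\int_{B\times\mathcal A^{n+1}}w\,\dd\eta .
\end{equation}

\medskip\noindent
\textit{Step 3: Scheff\'e's argument.} By \eqref{eq:densities}, the non-negative functions $w_\eps$ and $w$
both have integral $1$. With $t_+:=\max(t,0)$ we have $|t|=2t_+-t$, and hence
\[
\sup_B\big|\mathbb P^{(n)}_\eps(B)-P^{(n)}(B)\big|
\le\int|w-w_\eps|\,\dd\eta=2\int(w-w_\eps)_+\,\dd\eta .
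\]
The last integrand is at most $w$, and it tends to $0$ almost everywhere by \eqref{eq:pointwise}. Dominated
convergence proves \eqref{eq:TV}.

\medskip
Convergence in law follows in the usual way. Equip $\mathfrak Q$ with the metric
$\sum_j2^{-j}\min\{1,\operatorname{dist}(q_j,q_j')\}$, and fix a point $e\in E$. A bounded, measurable,
uniformly continuous function $G$ on $\mathfrak Q$ is the uniform limit of the functions
$G(q_0,\dots,q_n,e,e,\dots)$. Thus \eqref{eq:TV} gives $\int G\,\dd\mathbb P_\eps\to\int G\,\dd P$, and such
test functions suffice for weak convergence \cite[Theorem 2.1]{Bill}.\footnote{If $E$ is not separable, the
product $\sigma$-algebra of $\mathfrak Q$ may be smaller than its Borel $\sigma$-algebra. Convergence in law
then means convergence of the finite-dimensional distributions, which is what is shown in
\cite[Sect.~4]{BFF}, and which is immediate from \eqref{eq:TV}.}\hfill$\square$

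\medskip
To prove Corollary \ref{cor:TI}, note that, for every bounded measurable function $F$ on $\rr^d$,
\[
\int_E F(\mathfrak x(q)-x_j)\,|g(\mathfrak x(q)-x_j)|^2\,\dd\nu(q)
=\int_{\rr^d}F(\kappa)\,|g(\kappa)|^2\,\dd\kappa .
\]
Under the product measure $P_{\xi_0}$, the variables $\kappa_j:=Y_j-x_j$ are therefore i.i.d.\ with density
$|g|^2$, whatever the value of $\xi_0$. It remains to apply \eqref{eq:TV} to events of the form
$\{(Y_0,\dots,Y_n)\in B'\}$ and to pass to convergence in law as above.\hfill$\square$

\begin{remark}
The same proof covers the open systems of \cite[Remark 3.2]{BFF}. There $\mathcal A$ is finite, and
$X\mapsto U^*XU$ is replaced by a unital, completely positive contraction $\Psi_\eps$ with
$\Psi_\eps(\widehat a)\simeq\mathcal Ka$, for a Markov kernel $\mathcal K:S\to S$. The record has the density
$\tr[\rho_\eps\,\Phi_{q_0}\circ\dots\circ\Phi_{q_n}(\id)]$, where
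$\Phi_q(X):=\sum_\alpha\widehat f_{q,\alpha}^{\,*}\Psi_\eps(X)\widehat f_{q,\alpha}$. Put
$\ell_q:=\sum_\alpha|f_{q,\alpha}|^2$. As in Step 1, $\Phi_q(\id)\simeq\ell_q$, and $X\simeq a$ implies
$\Phi_q(X)\simeq\ell_q\,\mathcal Ka$. So the density converges almost everywhere to
$\int\ell_{q_0}\mathcal K(\ell_{q_1}\mathcal K(\cdots\mathcal K\ell_{q_n}))\,\dd\mu_0$. This is the
probability density of independent observations of the Markov chain with kernel $\mathcal K$, and Step 3
applies.
\end{remark}

\section{Proof of Theorem \ref{thm:estim}, and discussion}\label{sec:estim}

We work under $P_{\xi_0}$. As just shown, $Y_j=x_j+\kappa_j$ with i.i.d.\ errors $\kappa_j$. By (QF), these
are centered and satisfy $\mathbb E|\kappa_j|^2=\sigma^2$. For a free particle, $x_0=2x_k-x_{2k}$, so that
\[
\frac1m\sum_{k=1}^m(2Y_k-Y_{2k})-x_0=\frac2m\sum_{k=1}^m\kappa_k-\frac1m\sum_{k=1}^m\kappa_{2k}.
\]
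The right side tends to $0$ by the law of large numbers. One estimates $x_1$ in the same way, and $x_0$ and
$x_1$ determine $\xi_0$. The general case follows this pattern.

\medskip\noindent
\textit{Step 1: A recurrence with bounded coefficients.} Let $\lambda_1,\dots,\lambda_D$ be the eigenvalues
of $J$, listed with algebraic multiplicity. For $k\ge1$, define real numbers $c_{kj}$ by
\[
\det(\id-zJ^{-k})=\prod_{i=1}^D(1-\lambda_i^{-k}z)=1-\sum_{j=1}^Dc_{kj}\,z^j .
\]
Each $c_{kj}$ is a sum of $\binom Dj$ numbers of modulus one, so $|c_{kj}|\le\binom Dj$. The polynomial is a
constant multiple of the characteristic polynomial of $J^k$. By the Cayley--Hamilton theorem,
$\id=\sum_jc_{kj}J^{jk}$. Applying this identity to $\xi_r$ and keeping the position components, we obtain
\begin{equation}\label{eq:CH}
x_r=\sum_{j=1}^Dc_{kj}\,x_{r+jk},\qquad r\ge0,\quad k\ge1 .
\end{equation}

\medskip\noindent
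\textit{Step 2: Averaging over $k$.} For $y=(y_0,\dots,y_n)\in(\rr^d)^{n+1}$ and $r=0,1$, set
\begin{equation}\label{eq:T}
R_r\,y:=\sum_{j=1}^D\frac1m\sum_{k=1}^mc_{kj}\,y_{r+jk},\qquad
Ty:=M^{-1}\begin{pmatrix}R_0\,y\\R_1\,y\end{pmatrix}.
\end{equation}
The largest index that occurs is $1+Dm\le n$. Let $L$ be the linear map $\xi_0\mapsto(x_0,\dots,x_n)$. By
\eqref{eq:CH}, $R_rL\xi_0=x_r$ for every $\xi_0$. For fixed $r$ and $j$, the indices $r+jk$ are distinct, so
$\sum_{k=1}^m|y_{r+jk}|\le\sqrt m\,|y|$ by the Cauchy--Schwarz inequality. Hence
$|R_r\,y|\le2^Dm^{-1/2}|y|$. We conclude that
\begin{equation}\label{eq:left}
TL=\id,\qquad \|T\|^2\le\frac{2\cdot4^D\,\|M^{-1}\|^2}{m}.
\end{equation}

\medskip\noindent
\textit{Step 3: The error.} Write $Y=(Y_0,\dots,Y_n)=L\xi_0+\kappa$, and define $\tilde\xi_n:=TY$. Then
$\tilde\xi_n-\xi_0=T\kappa$. Since the $\kappa_l$ are independent and centered, every fixed vector
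$v\in(\rr^d)^{n+1}$ satisfies
$\mathbb E\langle v,\kappa\rangle^2=\sum_l\mathbb E\langle v_l,\kappa_l\rangle^2\le\sigma^2|v|^2$. The matrix
$T$ has $D$ rows, each of length at most $\|T\|$. Therefore
\begin{equation}\label{eq:var}
\mathbb E|T\kappa|^2\le D\,\sigma^2\,\|T\|^2,
\end{equation}
and \eqref{eq:rate} follows from \eqref{eq:left}.

For almost sure convergence we use Kolmogorov's strong law: if $Z_1,Z_2,\dots$ are independent, centered
and bounded in $L^2$, then $m^{-1}\sum_{k\le m}Z_k\to0$ almost surely. It applies to
$Z_k=c_{kj}\kappa_{r+jk}$ for each of the $2D$ pairs $(r,j)$. By \eqref{eq:T}, $T\kappa\to0$ almost surely,
as $n\to\infty$. This proves (i).

\medskip\noindent
\textit{Step 4: Least squares.} We argue as in the Gauss--Markov theorem. By \eqref{eq:left}, $L$ is
injective. Hence $\xi\mapsto|Y-L\xi|^2$ has a unique minimizer $\xi_n^{\rm LS}$, characterized by
$L\xi_n^{\rm LS}=\Pi Y$, where $\Pi$ is the orthogonal projection onto the range of $L$. Applying $T$ gives
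$\xi_n^{\rm LS}=T\Pi Y=\xi_0+T\Pi\kappa$. Inequality \eqref{eq:var} holds equally for $T\Pi$, and
$\|T\Pi\|\le\|T\|$. This proves (ii).\hfill$\square$

\begin{remark}
When the hypotheses of both theorems hold, they yield Born's rule for the reconstructed initial data: if
$\Delta\subset\Gamma$ is a Borel set with $\mu_0(\partial\Delta)=0$, then
\[
\lim_{n\to\infty}\ \lim_{\eps\searrow0}\ \mathbb P_\eps(\tilde\xi_n\in\Delta)=\mu_0(\Delta).
\]
Indeed, the inner limit is $\int P_{\xi_0}(\tilde\xi_n\in\Delta)\,\dd\mu_0(\xi_0)$, by \eqref{eq:TV}. Off
$\partial\Delta$, the integrand tends to the indicator function of $\Delta$, by \eqref{eq:rate}. As in
\cite{BFF}, the limit $\eps\searrow0$ is taken first; we claim no uniformity in $n$ in \eqref{eq:TV}.
\end{remark}

\section{Examples of the estimator}\label{sec:examples}

Any recurrence of the form \eqref{eq:CH} with coefficients bounded in $k$ can be used in \eqref{eq:T}; only
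the constant in \eqref{eq:rate} changes. In two of the examples of \cite[Sect.~6]{BFF}, short recurrences
can be read off from the orbits. We take the mass to be $1$, denote the relevant frequency by $\omega>0$,
and put $\gamma_k:=\cos(k\omega\tau)$.

\subsection{Isotropic harmonic oscillator}

The orbits are $x(t)=x_0\cos\omega t+\omega^{-1}p_0\sin\omega t$, and $J_{xp}$ is invertible exactly when
$\omega\tau\notin\pi\mathbb Z$. In that case,
\[
x_r=2\gamma_k\,x_{r+k}-x_{r+2k},\qquad p_0=\frac{\omega\,(x_1-x_0\cos\omega\tau)}{\sin\omega\tau}.
\]
One estimates $x_0$ and $x_1$ by averaging $2\gamma_kY_{r+k}-Y_{r+2k}$ over $k$, and inserts the results in
the formula for $p_0$.

\subsection{Charged particle in a constant magnetic field}

In three dimensions, the orbits are helices with cyclotron frequency $\omega$, and $J_{xp}$ is invertible
exactly when $\omega\tau\notin2\pi\mathbb Z$. Each coordinate is a linear combination of $1$, $t$,
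$\cos\omega t$ and $\sin\omega t$. It is therefore annihilated by $(1-z)^2(1-2\gamma_kz+z^2)$, where $z$
acts as the time shift by $k\tau$. This gives the recurrence
\[
x_r=(2+2\gamma_k)\,(x_{r+k}+x_{r+3k})-(2+4\gamma_k)\,x_{r+2k}-x_{r+4k},
\]
whose coefficients are at most $6$ in absolute value.

\begin{thebibliography}{99}

\bibitem{BBFF} M.~Ballesteros, T.~Benoist, M.~Fraas, J.~Fr\"ohlich, \textit{The appearance of particle
tracks in detectors}, Commun. Math. Phys. \textbf{385} (2021); arXiv:2007.00785.

\bibitem{BFF} T.~Benoist, M.~Fraas, J.~Fr\"ohlich, \textit{The appearance of particle tracks in detectors
-- II: the semi-classical realm}, arXiv:2202.09558 (2022).

\bibitem{Bill} P.~Billingsley, \textit{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{FT} R.~Figari, A.~Teta, \textit{Emergence of classical trajectories in quantum systems: the cloud
chamber problem in the analysis of Mott (1929)}, arXiv:1209.2665 (2012).

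\bibitem{LRW} T.~L.~Lai, H.~Robbins, C.~Z.~Wei, \textit{Strong consistency of least squares estimates in
multiple regression II}, J. Multivariate Anal. \textbf{9} (1979), 343--361.

\bibitem{Mott} N.~F.~Mott, \textit{The wave mechanics of $\alpha$-ray tracks}, Proc. R. Soc. Lond. A
\textbf{126} (1929), 79--84.

\bibitem{Ost} D.~M.~Ostrovskii, \textit{Near-optimal and tractable estimation under shift-invariance},
arXiv:2411.03383 (2024).

\bibitem{OHJN} D.~Ostrovsky, Z.~Harchaoui, A.~Juditsky, A.~Nemirovski, \textit{Structure-blind signal
recovery}, arXiv:1607.05712 (2016).

\bibitem{Scheffe} H.~Scheff\'e, \textit{A useful convergence theorem for probability distributions}, Ann.
Math. Statist. \textbf{18} (1947), 434--438.

\bibitem{SBR} M.~Simchowitz, R.~Boczar, B.~Recht, \textit{Learning linear dynamical systems with
semi-parametric least squares}, arXiv:1902.00768 (2019).

\bibitem{Turan} P.~Tur\'an, \textit{Eine neue Methode in der Analysis und deren Anwendungen}, Akad\'emiai
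Kiad\'o, Budapest, 1953.

\end{thebibliography}

\end{document}
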